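# Archetypes of cuspidal representations of $\mathrm{GL}_m(D)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be an irreducible cuspidal representation of an inner form $\mathrm{GL}_m(D)$ of a general linear group over a nonarchimedean local field. An archetype of $\pi$ is a conjugacy class of types for $\pi$ defined on maximal compact subgroups. In every residual characteristic, we determine exactly which $\pi$ have a single archetype. Archetypes are governed by embedding types, which we encode as necklaces, and every sufficiently balanced necklace carries exactly one. We also obtain archetypes that are not induced from any simple type.

## Introduction

Let $F$ be a nonarchimedean local field, let $D$ be a central division $F$-algebra of reduced degree $d$, and set $G=\mathrm{GL}_m(D)$. By work of Sécherre and Stevens [Sé3, SS], an irreducible cuspidal representation $\pi$ of $G$ contains a maximal simple type $(J,\lambda)$. The irreducible representations containing $\lambda$ are then exactly the unramified twists of $\pi$. An *archetype* of $\pi$ is a conjugacy class of pairs $(K,\tau)$ with the same property, where $K$ is a maximal compact subgroup and $\tau$ is irreducible. Inducing $\lambda$ gives one, and the unicity problem asks when there are others.

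For $D=F$ there are none. This is due to Henniart [He] for $\mathrm{GL}_2$ and to Paškūnas [Pa] in general, and it is the cuspidal case of the inertial Langlands correspondence. Latham [La] proved unicity in depth zero for all reductive groups. For $\mathrm{GL}_m(D)$, Yamamoto [Ya] proved it when the field $E=F[\beta]$ underlying the simple type is unramified over $F$, and gave an example with two archetypes. The ramified case was left open. In view of such examples, the conjecture studied by Latham and Nevins [LN1, LN2] for tame groups asks only that every archetype be induced from a conjugate of the standard type.

We solve the unicity problem for $\mathrm{GL}_m(D)$. Let $e$ and $f$ be the ramification index and residue class degree of $E/F$, and set
$$g=\gcd(f,d),\qquad N=\frac{e}{\gcd(e,d/g)}.$$
In paragraph 1.3 we attach to $\beta$ positive integers $R_1,\dots,R_{g-1}$, which refine its critical exponent.

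**Theorem** (see Theorem 1.5). *The representation $\pi$ has a single archetype if and only if $g=1$, or $N=1$, or $g=2$, $N$ is odd and $R_1=1$.*

A *necklace* is a cyclic arrangement of $g$ nonnegative integers with sum $N$. It is *balanced* if, for each $k$, any two sums of $k$ consecutive entries differ by at most $R_k+1$.

**Theorem** (see Theorem 1.3). *Every archetype of $\pi$ lies over a necklace. Exactly one archetype lies over each balanced necklace, and it lies over no other necklace.*

This classifies the archetypes as soon as all $R_k\geq N-1$. It also disproves the conjecture of Latham and Nevins for inner forms of $\mathrm{GL}_n$: if $d=3$, then $\mathrm{GL}_3(D)$ has a cuspidal representation with four archetypes, one of which is not induced from a simple type (Example 5.3). We decide whether an unbalanced necklace carries an archetype only in the case required by the first theorem.

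The method comes from the work of Broussous, Sécherre and Stevens on endo-classes [BSS]. They control simple characters of $G$ through the position of the unramified subfield $E_0\subseteq E$ of degree $g$ relative to a lattice sequence, that is, through the *embedding type* of [Fr, BG]. They compare simple characters by unramified base change and by transfer to sums of shifted lattice sequences. We apply these ideas to the lattice $L$ fixed by $K$, and our necklace is the embedding type of $(E_0,L)$.

Here is the scheme of the proof. In section 3 we show that $L$ can be taken to be stable under a maximal order of the centralizer of $E$. As in [Pa, Ya, LN2], one perturbs the type without changing its restriction to $K$; here the perturbations are detected by Gauss sums and derived strata. Such an $L$ need not be fixed by $J$. In section 4 we make an unramified base change, which splits the simple character into $g$ blocks, and we shift each pair of blocks by its own amount. The shifts do not come from a lattice sequence, but for a balanced necklace they still define a character. This character descends to $G$ and yields a type inside $K$. Section 5 deals with unicity.

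## Notation

We write $\mathcal O$, $\mathfrak p$ and $k$, with a subscript, for rings of integers, maximal ideals and residue fields. The residual characteristic $p$ is arbitrary. We fix a character $\psi$ of $F$ trivial on $\mathfrak p_F$ but not on $\mathcal O_F$. Representations are smooth and complex.

Let $F'$ be a maximal unramified subfield of $D$, and let $\varpi_D$ be a uniformizer of $D$ normalizing $F'$, with $\varpi_D^d\in F$. Let $V$ be a right $D$-vector space of dimension $m$. We set $A=\mathrm{End}_D(V)$ and $G=A^\times$, and write $\mathrm{trd}$ for the reduced trace. We write $[a,b]=ab-ba$, and $(x,y)=xyx^{-1}y^{-1}$.

A *lattice* is an $\mathcal O_D$-lattice in $V$. The maximal compact subgroups of $G$ are the stabilizers $K_L$ of lattices, and $K_L=K_{L'}$ if and only if $L'\in L\varpi_D^{\mathbb Z}$.

## 1. Statement of the main results

In this section we recall the facts we need about cuspidal representations, define the invariants, and state the theorems.

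**1.1.** We index a lattice sequence $\Lambda$ by real numbers, so that it is decreasing and left continuous, with $\Lambda(t+1/d)=\Lambda(t)\varpi_D$. It defines a filtration $(\mathfrak a_t)$ of $A$ and a valuation $\nu$ on $A$. An index $t+$ denotes the union over all $t'>t$. We set $U_t=1+\mathfrak a_t$ for $t>0$, and $U=U_{0+}$.

Put $V_t=\Lambda(t)/\Lambda(t+)$ and $\mathrm{gr}\,V=\bigoplus_{t\in\mathbb R}V_t$. A subspace $X\subseteq A$ has graded pieces $\mathrm{gr}_tX$, which act on $\mathrm{gr}\,V$. A lattice $L$ defines a graded subspace $\mathrm{gr}\,L\subseteq\mathrm{gr}\,V$, depending only on the orbit $UL$.

**1.2.** Fix an irreducible cuspidal representation $\pi$ of $G$. It contains a simple character $\theta$ of a group $H^1=1+\mathfrak h^1$, attached to a maximal simple stratum $(\Lambda,\beta)$. In level zero we take $\beta=0$ and $\theta=1$.

The centralizer $B$ of $E=F[\beta]$ is a matrix algebra $\mathrm M_{m'}(D')$, where $D'$ has reduced degree $d'=d/\gcd(d,ef)$ over $E$. The order $\mathfrak b=\mathfrak a_0\cap B$ is maximal. Let $\varpi$ be a uniformizer of $D'$ normalizing $\mathfrak b$, and put
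$$\ell=\nu(\varpi)=1/ed'.$$
Then $g/d=N\ell$, and $N$ is prime to $d'$.

We also have the groups $J^1=1+\mathfrak j^1$ and $J=\mathfrak b^\times J^1$. The quotient $\mathcal G=J/J^1$ is $\mathrm{GL}_{m'}(\mathbf k)$, where $\mathbf k=k_{D'}$. We use the following results [Sé1, Sé2, Sé3, SS, MS].

**(C1)** The character $\theta$ is normalized by $J$ and $\varpi$, and its intertwining set is $J^1B^\times J^1$. For $a,b\in\mathfrak j^1$ one has
$$\theta\big((1+a,1+b)\big)=\psi\big(\mathrm{trd}(\beta[a,b])\big),$$
and this pairing is nondegenerate on $J^1/H^1\simeq\mathfrak j^1/\mathfrak h^1$. The unique irreducible representation $\eta$ of $J^1$ containing $\theta$ extends to a representation $\kappa$ of $J$ normalized by $\varpi$.

**(C2)** The $\theta$-eigenspace of $\pi$ is $\bigoplus_{\sigma\in\Sigma}\kappa\otimes\sigma$. Here $\Sigma$ is an orbit of cuspidal representations of $\mathcal G$ under the group $\mathrm{Gal}(\mathbf k/k_E)$, which has order $d'$. Conjugation by $\varpi$ acts through a generator of this group.

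**(C3)** For $\sigma\in\Sigma$, the pair $(J,\kappa\otimes\sigma)$ is a type for $\pi$, with Hecke algebra $\mathbb C[X,X^{-1}]$. The representation $\pi$ is compactly induced from an extension of $\kappa\otimes\sigma$ to its normalizer in $\varpi^{\mathbb Z}J$.

Comparing (C2) and (C3) by Mackey's formula, one sees that the $\theta$-eigenvectors of $\mathrm{ind}_J^G(\kappa\otimes\sigma)$ are supported on $\varpi^{\mathbb Z}J$.

Let $k_F(\beta)<0$ be the critical exponent of $\beta$ and put $q=-k_F(\beta)/e$, with $q=\infty$ if $\beta\in F$. Its basic property ([BK, §1.4], [Sé1, §2]) is
$$a\in B+\mathfrak a_{\nu([\beta,a])+q},\qquad a\in A. \tag{1.1}$$

**1.3.** Let $E_0\subseteq E$ be the unramified subextension of degree $g$, and let $\mu$ be its group of roots of unity of order prime to $p$. The algebra $E\otimes_FF'$ is a product of $g$ fields $E_i$, and its idempotents lie in $E_0\otimes_F F'$. They decompose the $F'$-space $V$ as
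$$V=\bigoplus_{i\in\mathbb Z/g}V^i,\qquad V^i\varpi_D=V^{i+1}.$$
Let $A_k$ be the set of $a\in A$ with $aV^i\subseteq V^{i+k}$ for all $i$. This is a $\mathbb Z/g$-grading of $A$, compatible with the $\mathfrak a_t$, and $A_0\supseteq B$ is the centralizer of $\mu$. For $k\neq0$ we set
$$R_k=\ell^{-1}\min\{\nu(a)-\nu([\beta,a])\ :\ a\in A_k,\ a\neq0\}.$$
This is an integer by Lemma 2.1, and (1.1) gives
$$R_k\geq q/\ell=-d'k_F(\beta)\geq1.$$
If $\beta$ is minimal over $F$, then all $R_k$ equal $-\nu(\beta)/\ell$.

**Definition 1.1.** A *necklace* is a family $(N_i)_{i\in\mathbb Z/g}$ of nonnegative integers with sum $N$, up to rotation. For $0<k<g$, put
$$S_i^k=N_i+\dots+N_{i+k-1},\qquad o_k=\max_iS^k_i-\min_iS_i^k.$$
The necklace is *balanced* if $o_k\leq R_k+1$ for all $k$.

Call a lattice $L$ *stable* if $\mathfrak bL\subseteq L$. Lemma 2.1 attaches a necklace to each stable lattice.

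**Definition 1.2.** An archetype of $\pi$ *lies over* a necklace if it has a representative $(K_L,\tau)$ such that $L$ is stable with this necklace and $\tau$ contains the restriction of $\theta$ to $K_L\cap H^1$.

**1.4.** We can now state the results.

**Theorem 1.3.**

1. *Every archetype of $\pi$ lies over a necklace.*
2. *Exactly one archetype lies over each balanced necklace, and it lies over no other necklace.*

Since $o_k\le N$, the usual count of necklaces gives the following.

**Corollary 1.4.** *Suppose that $R_k\geq N-1$ for all $k$, which holds if $-d'k_F(\beta)\geq N-1$. Then the archetypes of $\pi$ are in bijection with the necklaces, and their number is*
$$\frac1{N+g}\sum_{h\mid\gcd(N,g)}\varphi(h)\binom{(N+g)/h}{g/h}.$$

**Theorem 1.5.** *The representation $\pi$ has a single archetype if and only if one of the following holds:*

1. $g=1$;
2. $N=1$;
3. $g=2$, *$N$ is odd and* $R_1=1$.

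**Theorem 1.6.** *The archetype over a balanced necklace is induced from a conjugate of some $(J,\kappa\otimes\sigma)$ if and only if*
$$2\big(kN/g-\min_iS_i^k\big)<R_k+2\qquad\text{for } 0<k<g .$$

## 2. Lattices

In this section we describe the stable lattices in $V$, and a family of lattices in $A$ that extends $\mathfrak j^1$ and $\mathfrak h^1$.

**2.1.** Put $\Lambda^i=\Lambda\cap V^i$, with graded pieces $V^i_t$. Then $\Lambda=\bigoplus\Lambda^i$.

**Lemma 2.1.**

1. *The jumps of $\Lambda^i$ form a coset of $\ell\mathbb Z$, and those of $\Lambda^{i+1}$ are their translates by $1/d$. Each nonzero $V^i_t$ is simple under the joint action of $\mathfrak b$ and $k_D$, and $\mathbf k$ acts on it by scalars in $k_{E_i}$.*
2. *The stable lattices are the sums $L=\bigoplus\Lambda^i(x_i)$, where $x_i$ is a jump of $\Lambda^i$ and the integers*
$$N_i=(x_i+1/d-x_{i+1})/\ell$$
*are nonnegative. This gives a bijection from stable lattices, modulo $\varpi$ and $\varpi_D$, to necklaces.*
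3. *If $L$ is fixed by $\mu$, and $\mathrm{gr}\,L$ is preserved by $\mathrm{gr}_0B$ and $\varpi$, then $L$ is stable. A stable lattice is the only $\mu$-fixed lattice in its $U$-orbit.*

*Proof.* As $E_i/E$ is unramified, $\mathfrak b\otimes_{\mathcal O_E}\mathcal O_{E_i}$ is a hereditary order in $\mathrm{End}_{E_i}(V^i)$, with radical generated by $\varpi$. Its lattices in $V^i$ therefore form a single chain, on which $\varpi$ acts by one step. On each successive quotient it acts through the full endomorphism algebra over $k_{E_i}$. This gives (1).

An $\mathcal O_{F'}$-lattice preserved by $\mathfrak b$ is split by the $V^i$, so it has the form $\bigoplus\Lambda^i(x_i)$. It is preserved by $\varpi_D$ if and only if $x_{i+1}\leq x_i+1/d$. The $N_i$ sum to $g/d\ell=N$. They determine $L$ up to a power of $\varpi$, and $\varpi_D$ rotates them. This gives (2).

In (3), $L$ is the sum of the $L^i=L\cap V^i$. By (1), $\mathrm{gr}\,L^i=\bigoplus_{t\geq x_i}V^i_t$ for some $x_i$. By completeness, $L^i=\Lambda^i(x_i)$. ∎

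The $N_i$ are proportional to the multiplicities of the $g$ embeddings $k_{E_0}\to k_D$ in $L/L\varpi_D$. The necklace thus records the embedding type of $(E_0,L)$ in the sense of [BG, BSS].

For a stable lattice $L$ we set
$$w_k=\max_i\,(x_{i+k}-x_i),\qquad k\in\mathbb Z/g.$$
For $0<k<g$ we have $w_k=\ell(kN/g-\min_iS_i^k)$. The following properties are immediate:
$$w_k\geq0,\qquad w_{k+l}\leq w_k+w_l,\qquad w_k+w_{-k}=\ell o_k,\qquad \mathfrak a_{w_k}\cap A_k\subseteq\mathrm{End}(L).\tag{2.1}$$
Moreover $w_k$ and the values of $\nu$ on $A_k\setminus\{0\}$ all lie in $k/d+\ell\mathbb Z$.

**2.2.** For $a\in A$, put $\nu'(a)=\nu([\beta,a])$ and $\omega(a)=\frac12(\nu(a)+\nu'(a))$. The Leibniz rule gives
$$\omega(ab)\geq\min\{\omega(a)+\nu(b),\ \nu(a)+\omega(b)\}.\tag{2.2}$$
For $u\in\mathbb Q$, define
$$\mathfrak j(u)=\mathrm{span}\{a:\nu(a)>u,\ \omega(a)\geq u\},\qquad \mathfrak h(u)=\mathrm{span}\{a:\nu(a)>u,\ \omega(a)>u\},$$
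where the spans are additive. These are $\mathfrak b$-bimodules, and they are the sums of their components $\mathfrak j(u)_k$ and $\mathfrak h(u)_k$ in the $A_k$. By the definition of $R_k$,
$$\mathfrak j(u)_k\subseteq\mathfrak a_{u+R_k\ell/2},\qquad k\neq0.\tag{2.3}$$

**Lemma 2.2.** *We have $\mathfrak j(0)=\mathfrak j^1$ and $\mathfrak h(0)=\mathfrak h^1$. The same holds for any semisimple stratum in a split algebra.*

*Proof.* Property (1.1) and the recursive definitions used below hold in both settings ([Sé1, §3], [St, §3]). For $t>0$, let $X_t(\beta)$ be the span of the $a$ with $\nu(a)\geq t$ and $\omega(a)\geq0$. We prove by induction along a defining sequence that $X_t(\beta)=\mathfrak j^1\cap\mathfrak a_t$. This is clear for scalar $\beta$.

Otherwise let $\gamma$ be the next approximation to $\beta$, so that $\nu(\beta-\gamma)\geq-q$. If $\nu(a)\geq q/2$, then $\nu([\beta-\gamma,a])\geq-\nu(a)$. The condition $\omega(a)\geq0$ is then the same for $\beta$ and for $\gamma$.

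If $\nu(a)<q/2$ and $\omega(a)\geq0$, use (1.1) to write $a=b+a'$ with $b\in B$ and $\nu(a')\geq q-\nu(a)>q/2$. Then $\omega(a')\geq0$. Therefore
$$X_t(\beta)=(B\cap\mathfrak a_t)+X_{\max(t,q/2)}(\gamma),$$
which is the recursion defining $\mathfrak j^1\cap\mathfrak a_t$. The same argument with strict inequalities gives $\mathfrak h^1$. ∎

**Lemma 2.3.** *For $k\neq0$, the lattices $\mathfrak j(u)_k$ and $\mathfrak h(-u)_{-k}$ are each other's annihilators under the pairing $\psi(\mathrm{trd}(\beta[a,b]))$ on $A_k\times A_{-k}$.*

*Proof.* The map $a\mapsto[\beta,a]$ is bijective on $A_k$, so $\nu$ and $\nu'$ are two additive norms on $A_k$. They have a common orthogonal $F$-basis $(a_j)$, and $\mathfrak j(u)_k$ is spanned by the multiples of the $a_j$ with $\omega\geq u$.

We have
$$\mathrm{trd}(\beta[a,b])=\mathrm{trd}([\beta,a]b)=-\mathrm{trd}(a[\beta,b]),$$
and $\mathfrak a_t$ has annihilator $\mathfrak a_{(-t)+}$ under $\psi\circ\mathrm{trd}$. The dual basis $(a_j^*)$ of $A_{-k}$ is therefore orthogonal for both norms, with $\nu(a_j^*)=-\nu'(a_j)$ and $\nu'(a_j^*)=-\nu(a_j)$. Thus $\omega(a_j^*)=-\omega(a_j)$, and the lemma follows. ∎

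## 3. The support of an archetype

In this section we prove Theorem 1.3(1).

**3.1.** Let $(K_{L_0},\tau)$ represent an archetype of $\pi$, and put $\mathcal P=\mathrm{ind}_{K_{L_0}}^G\tau$. As $G$ is transitive on lattices, we have
$$\mathcal P=\bigoplus_L\mathcal P_L,\qquad x\mathcal P_L=\mathcal P_{xL}\quad(x\in G).$$
The pairs $(K_L,\mathcal P_L)$ are the representatives of the archetype. For a set $X$ of lattices, we write $\mathcal P(X)$ for the sum of the $\mathcal P_L$ with $L\in X$.

By the Bernstein decomposition, all irreducible subquotients of $\mathcal P$ are unramified twists of $\pi$. Hence the $\theta$-eigenspace $\mathcal P^\theta$ is a nonzero sum of representations $\kappa\otimes\sigma$ with $\sigma\in\Sigma$. The members of $\Sigma$ have the same central character on $k_E^\times$, so:

$(*)$ *The subgroup $k_E^\times\subseteq\mathcal G$ acts by scalars on $\mathrm{Hom}_{J^1}(\kappa,\mathcal P)$.*

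Call $L$ *marked* if some $\theta$-eigenvector has a nonzero component in $\mathcal P_L$. Equivalently, $\mathcal P_L$ contains the restriction of $\theta$ to $K_L\cap H^1$. The set of marked lattices is nonempty and $J$-invariant. The archetype lies over exactly the necklaces of the stable marked lattices. So it suffices to prove the following.

**Proposition 3.1.** *Every $J^1$-orbit $X$ of marked lattices contains a stable lattice.*

**3.2.** We first treat level zero.

**Lemma 3.2.** *Let $\mathfrak C\subseteq\mathrm M_{m'}(\mathbf k)$ be a $\mathbf k$-subalgebra. Suppose that $\mathfrak C^\times$ has a nonzero representation $\xi$ such that all components of $\mathrm{Ind}_{\mathfrak C^\times}^{\mathcal G}\xi$ lie in $\Sigma$. Then $\mathfrak C=\mathrm M_{m'}(\mathbf k)$.*

*Proof.* We may assume $m'\geq2$. Let $\psi_0$ be a nontrivial character of $\mathbb F_p$, and let $\mathrm{Tr}$ denote the trace over $\mathbb F_p$ on the standard module. By Kondo's formula [Ko], the sum $\sum_x\psi_0(\mathrm{Tr}\,x)\,x$ acts on an irreducible representation of $\mathrm{GL}_a(\mathbf k_1)$ by a scalar of absolute value at most $|\mathbf k_1|^{a^2/2}$. Equality holds for cuspidal representations when $a\geq2$.

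For $\mathcal G$, this scalar takes the same value $\Gamma$ on all members of the Galois orbit $\Sigma$. Let $Q$ be a subgroup of $\mathcal G$ containing $\mathfrak C^\times$, and put $\xi_Q=\mathrm{Ind}_{\mathfrak C^\times}^Q\xi$. Projecting $\mathrm{Ind}_Q^{\mathcal G}\xi_Q$ onto the identity coset gives
$$\sum_{x\in Q}\psi_0(\mathrm{Tr}\,x)\,\xi_Q(x)=\Gamma\cdot\mathrm{id}.\tag{3.1}$$

Suppose that $Q$ is a proper parabolic subgroup. The trace on $Q$ is invariant under translation by the unipotent radical. Since $\Gamma\ne0$, (3.1) shows that this radical acts trivially on $\xi_Q$, which contradicts cuspidality.

So $\mathbf k^{m'}$ is a simple $\mathfrak C$-module, and $\mathfrak C=\mathrm{End}_{\mathbf k_1}(\mathbf k^{m'})$ for some extension $\mathbf k_1$ of $\mathbf k$. Now (3.1) with $Q=\mathfrak C^\times$ gives $|\mathbf k|^{m'^2/2}=|\Gamma|\leq|\mathfrak C|^{1/2}$. ∎

Let $S\subseteq\mathcal G$ be the stabilizer of $X$. As a representation of the preimage of $S$ in $J$, the space $\mathcal P(X)^\theta$ is $\kappa\otimes\xi$ for some nonzero representation $\xi$ of $S$. Its $J$-span is $\kappa\otimes\mathrm{Ind}_S^{\mathcal G}\xi$.

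By $(*)$, the group $S$ contains $k_E^\times$. So the roots of unity in $E$ of order prime to $p$ preserve $X$. Since $J^1$ is a pro-$p$ group acting transitively on $X$, Glauberman's lemma [Is, Lemma 13.8] shows that they fix some $L\in X$.

Then $\mathrm{gr}\,L$ is a sum of $k_{E_i}$-subspaces of the $V^i_t$, so it is preserved by $\mathbf k$ (Lemma 2.1). Let $\mathfrak C$ be its stabilizer in $\mathrm{gr}_0B=\mathrm M_{m'}(\mathbf k)$. We have $S\subseteq\mathfrak C^\times$, and Lemma 3.2 applied to $\mathrm{Ind}_S^{\mathfrak C^\times}\xi$ gives $\mathfrak C=\mathrm{gr}_0B$. Hence $\mathrm{gr}\,L$ *is a sum of some of the $V^i_t$.*

By Lemma 2.1(3), it remains to show that $\varpi$ preserves $\mathrm{gr}\,L$.

**3.3.** We need the structure of $\theta$ at level $\ell$. Note that $q\geq1/e\geq\ell$.

If $q>\ell$, put $\gamma=\beta$ and $\delta=0$.

If $q=\ell$, then $d'=1$. We choose a simple approximation $\gamma$ to $\beta$ with $\nu(\beta-\gamma)\geq-\ell$ and normalized critical exponent $q_\gamma>\ell$. By [BSS, §5.2], we may assume that $\gamma$ commutes with $E_0$ and that $E_0[\gamma]$ is a field normalizing $\Lambda$. Let $B_\gamma$ be the centralizer of $\gamma$, and let $\delta\in\mathrm{gr}_{-\ell}B_\gamma$ be the class of the tame corestriction of $\beta-\gamma$. Then $\delta$ commutes with $\mu$. By [BK, (2.4.1)] and [BG, Theorem 5.1], $\delta$ is invertible in $\mathrm{gr}\,B_\gamma$, and the ramification index $e_\gamma$ of $F[\gamma]$ divides $e$.

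In both cases $q_\gamma$ is infinite or a multiple of $1/e$, and it exceeds $\ell$. Thus $q_\gamma\geq2\ell$. Put $H^\ell=H^1\cap U_\ell$ and $H^{\ell+}=H^1\cap U_{\ell+}$. The definition of simple characters and the intertwining formula [Sé1, Théorème 3.50] then give the following.

- We have $H^\ell/H^{\ell+}=\mathrm{gr}_\ell B_\gamma$. The trace form of $B_\gamma$ identifies its characters with the elements $c\in\mathrm{gr}_{-\ell}B_\gamma$, and we write them $\phi_c$.
- On $H^\ell$ we have $\theta=\theta_\gamma\phi_\delta$, where $\theta_\gamma$ is a simple character for $\gamma$. On $U\cap B_\gamma$, the character $\theta_\gamma$ factors through the reduced norm.
- The restriction of $\theta_\gamma$ to $H^{\ell+}$ has intertwining set $J^1_\gamma B_\gamma^\times J^1_\gamma$, where $J^1_\gamma=J^1(\gamma,\Lambda)$.

**Lemma 3.3.** *If $\theta_\gamma\phi_c$ occurs in $\mathcal P$, then $c$ is invertible if and only if $\delta$ is.*

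*Proof.* Some irreducible subquotient of $\mathcal P$ contains both $\theta_\gamma\phi_c$ and $\theta_\gamma\phi_\delta$, so these characters intertwine. They agree on $H^{\ell+}$, and $J^1_\gamma$ normalizes both. So they are intertwined by an element of $B_\gamma^\times$.

This element intertwines $\phi_c$ with $\phi_\delta$ on $U_\ell\cap B_\gamma$. Hence $c$ and $\delta$ have lifts to $B_\gamma\cap\mathfrak a_{-\ell}$ that are conjugate in $B_\gamma$. Invertibility of the leading term is detected by the valuation of the reduced norm. ∎

Let $Y\subseteq\mathrm{gr}_\ell B_\gamma$ be the subspace preserving $\mathrm{gr}\,L$. It contains the image of $K_L\cap H^\ell$. Since $L$ is marked, $\theta_\gamma\phi_c$ occurs in $\mathcal P$ for every $c\in\delta+Y^\perp$.

Suppose that $\varpi$ does not preserve $\mathrm{gr}\,L$. There is then a nonzero $V^i_t\subseteq\mathrm{gr}\,L$ with $V^i_{t+\ell}\cap\mathrm{gr}\,L=0$.

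If $\gamma=\beta$, then $Y$ is a proper sub-bimodule of the simple $\mathrm{gr}_0B$-bimodule $\mathrm{gr}_\ell B$, so $Y=0$. We may then take $c$ invertible, contrary to Lemma 3.3.

If $\gamma\neq\beta$, let $Y^\mu$ be the space of elements of $Y$ commuting with $\mu$. They map $V^i_t$ into $V^i_{t+\ell}\cap\mathrm{gr}\,L=0$. The semisimple algebra $\mathcal R=\mathrm{gr}_0(B_\gamma\cap A_0)$ preserves every $V^j_u$, hence $\mathrm{gr}\,L$, and it is normalized by $\delta$. So $\delta Y^\mu$ is a proper left ideal of $\mathcal R$, and there is a nonzero idempotent $\epsilon\in\mathcal R$ with $Y^\mu\epsilon=0$.

The element $\epsilon\delta$ commutes with $\mu$ and is orthogonal to $Y^\mu$. It is therefore orthogonal to $Y$. But $c=(1-\epsilon)\delta$ is not invertible, again contrary to Lemma 3.3. This proves Proposition 3.1. ∎

## 4. Base change and balanced necklaces

In this section we prove Theorem 1.3(2). We fix a stable lattice $L$ whose necklace is balanced.

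**4.1.** Choose a small rational number $\varepsilon>0$, and set
$$s_k=\tfrac12(1-\varepsilon)(w_k-w_{-k}),\qquad \mathfrak j_L=\bigoplus_k\mathfrak j(s_k)_k,\qquad\mathfrak h_L=\bigoplus_k\mathfrak h(s_k)_k .$$
Note that $s_0=0$ and $s_{-k}=-s_k$.

**Lemma 4.1.** *We have $\mathfrak j_L\subseteq\mathfrak a_{0+}\cap\mathrm{End}(L)$ and $\mathfrak j_L\mathfrak j_L\subseteq\mathfrak h_L$.*

*Proof.* Let $a\in\mathfrak j(s_k)_k$. We claim that $\nu(a)\geq w_k$ and $\nu(a)>0$. This is clear for $k=0$. For $k\neq0$, balancedness means $R_k\ell\geq w_k+w_{-k}-\ell$. For small $\varepsilon$, (2.3) then gives
$$\nu(a)\geq s_k+R_k\ell/2>w_k-\ell.$$
As $\nu(a)\in w_k+\ell\mathbb Z$, we get $\nu(a)\geq w_k$. If $w_k=0$, then $x_{i+k}=x_i$ for all $i$, so $s_k=0$ and $\nu(a)\geq R_k\ell/2>0$. This proves the claim, and the first inclusion follows from (2.1).

Subadditivity of $w$ now gives, for every $l$,
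$$s_{k+l}-s_l\leq(1-\varepsilon)w_k<\nu(a).$$
If $a$ and $b$ are among the defining generators of $\mathfrak j(s_k)_k$ and $\mathfrak j(s_l)_l$, then (2.2) gives $\omega(ab)>s_{k+l}$. So $ab\in\mathfrak h_L$. ∎

Thus $H_L=1+\mathfrak h_L$ and $J_L=1+\mathfrak j_L$ are subgroups of $U\cap K_L$. They are normalized by $\mathfrak b^\times$ and contain $U\cap B$, and $J_L/H_L\simeq\mathfrak j_L/\mathfrak h_L$. By Lemma 2.3,
$$\mathrm{vol}(J_L)\,\mathrm{vol}(H_L)=\mathrm{vol}(J^1)\,\mathrm{vol}(H^1).\tag{4.1}$$

**4.2.** To define a character of $H_L$, we extend scalars to
$$\bar A=A\otimes_FF'=\mathrm{End}_{F'}(V).$$
A bar denotes extension of scalars, and a superscript $ij$ denotes the block in $\mathrm{Hom}(V^j,V^i)$. Extend $\psi$ to a character of $F'$ trivial on $\mathfrak p_{F'}$. We use two facts, for which see [Sé1, §3], [BSS, §6.2], [St, §3] and, for semisimple characters in arbitrary residual characteristic, [Sk].

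**(B1)** The stratum $(\Lambda,\beta)$ is semisimple in $\bar A$, with splitting $V=\bigoplus V^i$, and $\theta$ extends to a semisimple character $\bar\theta$ of $1+\bar{\mathfrak h}^1$. This character is normalized by $\bar{\mathfrak b}^\times$ and $1+\bar{\mathfrak j}^1$, and is trivial on the upper and lower block unipotent subgroups. Let $\theta_i$ be its restriction to the $i$th diagonal block.

**(B2)** Replace each $\Lambda^i$ by an arbitrary rational translate. The stratum remains semisimple. The transfer of $\bar\theta$ is again trivial on the block unipotent subgroups, and has the same diagonal restrictions $\theta_i$. It satisfies the commutator formula of (C1), as does $\bar\theta$.

**Lemma 4.2.** *Let $i\neq j$, let $a\in\bar{\mathfrak j}(u)^{ij}$ and let $b\in\bar{\mathfrak j}(-u)^{ji}$. Then*
$$\theta_i(1-ab)^{-1}\,\theta_j(1-ba)=\psi\big(\mathrm{tr}(\beta[a,b])\big).$$
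*In particular, $\theta_i(1-ab)=\theta_j(1-ba)$ if $a\in\bar{\mathfrak h}(u)$ or $b\in\bar{\mathfrak h}(-u)$.*

*Proof.* Translate $\Lambda^i$ so that $\nu$ decreases by $u$ on the block $ij$ and increases by $u$ on the block $ji$. By Lemma 2.2, both $a$ and $b$ lie in the lattice $\mathfrak j^1$ of the new stratum. In the blocks $i,j$ we have
$$(1+a,1+b)=\begin{pmatrix}1+ab+abab&-aba\\ bab&1-ba\end{pmatrix}.$$
In its Gauss decomposition, this matrix has diagonal part $\big((1-ab)^{-1},\,1-ba\big)$. The formula now follows from (B2), and the last assertion from Lemma 2.3. ∎

**Proposition 4.3.** *There is a character $\vartheta$ of $H_L$, normalized by $\mathfrak b^\times J_L$, which agrees with $\theta$ on $H_L\cap H^1$ and satisfies*
$$\vartheta\big((1+a,1+b)\big)=\psi\big(\mathrm{trd}(\beta[a,b])\big),\qquad a,b\in\mathfrak j_L.$$

*Proof.* Put $\bar H_L=1+\bar{\mathfrak h}_L$ and $\bar J_L=1+\bar{\mathfrak j}_L$. Both groups are generated by their block diagonal elements and their *elementary* elements, those of the form $1+a$ with $a$ in a single off-diagonal block.

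Given an ordering of $\mathbb Z/g$, each $h\in\bar H_L$ is uniquely a product $n^-\,\mathrm{diag}(h_i)\,n^+$ in $\bar H_L$, with $n^-$ lower and $n^+$ upper unipotent. Put
$$\bar\vartheta(h)=\prod_i\theta_i(h_i).$$

This does not depend on the ordering. Indeed, interchanging two adjacent indices $i,j$ changes only $h_i$ and $h_j$. For a suitable Schur complement $\left(\begin{smallmatrix}x&a\\ b&y\end{smallmatrix}\right)$, it replaces
$$(x,\ y-bx^{-1}a)\quad\text{by}\quad(x-ay^{-1}b,\ y).$$
The two products agree by Lemma 4.2, applied to $x^{-1}a$ and $y^{-1}b$.

If $z\in\bar H_L$ is elementary, we can choose an ordering for which it is lower unipotent, so $\bar\vartheta(zh)=\bar\vartheta(h)$. If $z$ is diagonal, then $\bar\vartheta(zh)=\bar\vartheta(z)\bar\vartheta(h)$. Hence $\bar\vartheta$ is a character. It is normalized by $\bar{\mathfrak b}^\times$. It agrees with $\bar\theta$ on the common domain, since $\bar\theta$ is given by the same formula.

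We check the commutator formula on pairs of generators of $\bar J_L$. For two diagonal elements it is the formula for $\bar\theta$. For elementary elements in opposite blocks it is Lemma 4.2. In every other case the commutator is elementary or trivial, and both sides equal $1$.

The right-hand side is trivial when one variable lies in $\bar{\mathfrak h}_L$. So $\bar J_L$ normalizes $\bar\vartheta$. Both sides are therefore bimultiplicative on $\bar J_L/\bar H_L$, and they agree. We take for $\vartheta$ the restriction of $\bar\vartheta$ to $H_L$. ∎

**4.3.** By (C1) and Lemma 2.3, the commutator pairing of $\vartheta$ is nondegenerate on $J_L/H_L$. There is thus a unique irreducible representation $\eta_L$ of $J_L$ containing $\vartheta$, and its dimension is $[J_L:H_L]^{1/2}$.

By (C1), the representation $\tilde\eta=\mathrm{Ind}_{J^1}^U\eta$ is irreducible. As $\vartheta$ and $\theta$ agree on $H_L\cap H^1$, it occurs in $\mathrm{Ind}_{J_L}^U\eta_L$. The two have the same dimension by (4.1), so
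$$\mathrm{Ind}_{J_L}^U\eta_L\simeq\tilde\eta.\tag{4.2}$$

Put $\mathbf U=\mathfrak b^\times U$. For $\sigma\in\Sigma$, the representation $\tilde\lambda_\sigma=\mathrm{Ind}_J^{\mathbf U}(\kappa\otimes\sigma)$ is irreducible by (C1), and it restricts to $\dim\sigma$ copies of $\tilde\eta$. Its $\vartheta$-eigenspace $\lambda_{L,\sigma}$ is a representation of $\mathfrak b^\times J_L$, of dimension $\dim\sigma\cdot\dim\eta_L$. Comparing dimensions again, we see that $\tilde\lambda_\sigma$ is induced from $\lambda_{L,\sigma}$. We set
$$\tau_{L,\sigma}=\mathrm{Ind}_{\mathfrak b^\times J_L}^{K_L}\lambda_{L,\sigma}.$$
By transitivity of induction,
$$\mathrm{ind}_{K_L}^G\tau_{L,\sigma}\simeq\mathrm{ind}_{\mathbf U}^G\tilde\lambda_\sigma\simeq\mathrm{ind}_J^G(\kappa\otimes\sigma).\tag{4.3}$$
The endomorphism algebra of $\tau_{L,\sigma}$ is thus a finite-dimensional subalgebra of $\mathbb C[X,X^{-1}]$. So $\tau_{L,\sigma}$ is irreducible, and it is a type for $\pi$.

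Under (4.3), the inducing copy of $\kappa\otimes\sigma$ is supported on $UL$. By paragraph 1.2, the marked lattices all lie in $\varpi^{\mathbb Z}UL$, and some of them lie in $UL$. By Proposition 3.1 and Lemma 2.1(3), the stable marked lattices are exactly the $\varpi^jL$. So this archetype lies over the necklace of $L$ and over no other.

**4.4.** It remains to prove uniqueness.

**Lemma 4.4.** *Let $(K_L,\tau)$ be a type for $\pi$, with $\mathcal P=\mathrm{ind}_{K_L}^G\tau$. If $\mathcal P(UL)$ contains $\tilde\lambda_\sigma$, then $\tau\simeq\tau_{L,\sigma}$.*

*Proof.* By (4.2), the eigenspace $\mathcal P^\vartheta$ lies in the $\tilde\eta$-isotypic part of $\mathcal P$. By $(*)$, that part is a multiple of a single extension of $\tilde\eta$ to $\mu U$. So $\mathcal P^\vartheta$ is a multiple of a single extension of $\eta_L$ to $\mu J_L$. Every $J_L$-invariant subspace of $\mathcal P^\vartheta$ is therefore $\mu$-invariant.

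Let $X\subseteq UL$ be a $J_L$-orbit with $\mathcal P(X)^\vartheta\neq0$. Then $\mu$ preserves $X$, so by Glauberman's lemma it fixes a lattice in $X$. This lattice is $L$ by Lemma 2.1(3). Since $J_L$ fixes $L$, we have $X=\{L\}$.

Hence $\mathcal P(UL)^\vartheta\subseteq\mathcal P_L$. So $\tau$ contains $\lambda_{L,\sigma}$, and the lemma follows from the irreducibility of $\tau_{L,\sigma}$. ∎

An archetype over the necklace of $L$ has a representative $(K_L,\tau)$ for which $L$ is marked. The $\mathbf U$-invariant space $\mathcal P(UL)$ then contains some $\tilde\lambda_\sigma$, so $\tau\simeq\tau_{L,\sigma}$.

Finally, $\varpi^NL=L\varpi_D^g$, so $\varpi^N$ normalizes $K_L$. By Lemma 4.4, it permutes the $\tau_{L,\sigma}$ as it permutes $\Sigma$. Since $N$ is prime to $d'$, this action is transitive by (C2). The $\tau_{L,\sigma}$ thus define a single archetype, and Theorem 1.3 is proved. ∎

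## 5. Unicity

In this section we prove Theorems 1.5 and 1.6.

**5.1.** If $g=1$ or $N=1$, there is only one necklace and it is balanced. So there is only one archetype.

Suppose that $g,N\geq2$ and that we are not in case (3) of Theorem 1.5. We exhibit two balanced necklaces.

If $g=2$, the necklaces are $\big(\frac{N+o}2,\frac{N-o}2\big)$, with $0\leq o\leq N$ and $o\equiv N$ modulo $2$, and $o_1=o$. For $N$ even, take $o=0$ and $o=2$. For $N$ odd we have $R_1\geq2$, and we take $o=1$ and $o=3$.

If $g\geq3$, we describe a necklace by numbers $y_i\in iN/g+\mathbb Z$, through $N_i=y_i+N/g-y_{i+1}$. The spread $\max y_i-\min y_i$ depends only on the necklace. If it is less than $3/2$, then all $o_k\leq2$, so the necklace is balanced.

First take $y_i\in[0,1)$. The $N_i$ are nonnegative and the spread is less than $1$. To get a second necklace, increase a single $y_j$ by $1$, chosen as follows.

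- If $\gcd(N,g)>1$, take $j=0$. Another $y_i$ is still $0$, so the spread becomes $1$.
- If $\gcd(N,g)=1$, take the $j$ with $y_j=1/g$. The spread becomes $1+1/g<3/2$.

In both cases $N_{j-1}$ was positive, because $y_j<N/g$, so the new entries are nonnegative. Theorem 1.3(2) now gives two distinct archetypes.

**5.2.** To treat case (3) we use the following necessary condition, which holds in general.

**Lemma 5.1.** *Let $L$ be stable and marked for some archetype. Then the image $I$ of $K_L\cap J^1$ in $J^1/H^1$ contains its orthogonal $I^\perp$.*

*Proof.* The space $Z=\mathrm{Hom}_{K_L\cap J^1}(\eta,\mathcal P_L)=\mathrm{Hom}_{J^1}(\eta,\mathcal P(J^1L))$ is nonzero, and $\mu$ acts on it by scalars by $(*)$. If $u\in J^1$ has image in $I^\perp$, then $\eta(u)$ commutes with $\eta(K_L\cap J^1)$, so it acts on $Z$ by precomposition.

For $z\in\mu$, the elements $u$ and $zuz^{-1}$ act in the same way. So $(z,u)$ acts trivially, and its image is orthogonal to $I^\perp$.

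The $\mu$-fixed part of $J^1/H^1$ is nondegenerate, and it lies in $I$ by (2.1). Hence $I^\perp$ has no nonzero $\mu$-fixed vector, and it is generated by the images of the $(z,u)$. So $I^\perp$ is isotropic, which means $I^\perp\subseteq I$. ∎

In case (3), the necklace with $o=1$ is balanced. The next proposition therefore completes the proof of Theorem 1.5.

**Proposition 5.2.** *If $g=2$, $N$ is odd and $R_1=1$, no archetype lies over a necklace with $o\geq3$.*

*Proof.* Suppose that $L$ is stable and marked, with $o\geq3$. Number the blocks so that $x_1-x_0=o\ell/2$. Since $R_1=1$, we have $q=\ell=1/e$. Let $\gamma$ and $\delta$ be as in paragraph 3.3. The values of $\nu$ on $A_1$ lie in $\ell/2+\ell\mathbb Z$. Put
$$W=\mathrm{gr}_{\ell/2}(B_\gamma\cap A_1).$$

We have $\mathfrak j(0)_1\subseteq\mathfrak a_{\ell/2}$ and $\mathfrak h(0)_1\subseteq\mathfrak a_{(\ell/2)+}$. By (1.1) for $\gamma$, the image of $\mathfrak j(0)_1$ in $\mathrm{gr}_{\ell/2}A$ is $W$, and it is nonzero because $R_1=1$.

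Let $a\in B_\gamma\cap A_1\cap\mathfrak a_{\ell/2}$ and $b\in\mathfrak j(0)_1$. Since $\nu([\beta,a])\geq-\ell/2$, the pairing of (C1) on $a,b$ depends only on their images in $W$. By the defining property of the tame corestriction, it is given there by the trace of $[\delta,a]b$ in $\mathrm{gr}_0B_\gamma$.

Let $Y\subseteq W$ be the subspace preserving $\mathrm{gr}\,L$. Lemma 5.1 implies $Y^\perp\subseteq Y$ for this $k_F$-bilinear form. The inclusion persists after extending scalars to $k_D$, and we show that it fails there.

Every element of $Y$ kills $V^0_{x_0}$, because $V^1_{x_0+\ell/2}$ meets $\mathrm{gr}\,L$ trivially. Elements of $Y$ commute with $\varpi_D$ and with a uniformizer of $F[\gamma]$. So $Y$ kills
$$V^1_{x_0+1/d}\qquad\text{and}\qquad V^0_t\ \text{ for all } t\in x_0+e_\gamma^{-1}\mathbb Z.\tag{5.1}$$

Put $t_0=x_0+\ell/2$. Splitting $\Lambda^1$ over $F[\gamma]\otimes F'$ shows that the projector of $\mathrm{gr}\,V$ onto the sum of the $V^1_t$ with $t\in t_0+e_\gamma^{-1}\mathbb Z$ lies in $\mathrm{gr}_0B_\gamma\otimes k_D$. The space $W$ is nonzero and normalized by $\delta$, which maps each $V^i_t$ isomorphically onto $V^i_{t-\ell}$. Hence there is a nonzero $a_0\in W\otimes k_D$ supported on this sum. With $h=e/e_\gamma$, set
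$$a=\sum_{j=0}^{h-1}\delta^{-j}a_0\delta^j,\qquad\text{so that}\qquad[\delta,a]=\delta a_0-\delta^{1-h}a_0\delta^h.$$

The image of $[\delta,a]$ lies in the sum of the $V^0_t$ with $t\in x_0+e_\gamma^{-1}\mathbb Z$. By (5.1), $a$ is orthogonal to $Y$. On the other hand, the $h$ summands of $a$ are supported on the $h$ distinct classes of jumps of $\Lambda^1$ modulo $e_\gamma^{-1}\mathbb Z$. So $a$ is nonzero on $V^1_{x_0+1/d}$, and $a\notin Y\otimes k_D$ by (5.1). This is a contradiction. ∎

**5.3.** We now prove Theorem 1.6. Let $L$ be stable with a balanced necklace.

If $J\subseteq K_L$, then $\mathrm{Ind}_J^{K_L}(\kappa\otimes\sigma)$ is irreducible by the argument following (4.3), and it represents the archetype over this necklace. Conversely, suppose that the archetype is induced from $J$ to $K_{L'}$. Then $L'$ is stable and marked, so it has the same necklace as $L$, and $J\subseteq K_L$. We must therefore show that $J\subseteq K_L$ if and only if
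$$w_k-\ell<R_k\ell/2\qquad\text{for all }k\neq0.$$

These inequalities are sufficient by (2.1) and (2.3). Suppose that one of them fails. Take $a\in A_k$ attaining the minimum in the definition of $R_k$, and multiply it by a power of $\varpi$ so that $\nu(a)=w_k-\ell$. Then $\omega(a)\geq0$, so $a\in\mathfrak j^1$.

Choose $i$ with $x_{i+k}-x_i=w_k$. The leading term of $a$ commutes with $\varpi_D$, so it is nonzero on some $V^i_t$. After conjugating $a$ by a power of $\varpi$, we may assume $t=x_i$. It then maps $V^i_{x_i}\subseteq\mathrm{gr}\,L$ nontrivially into $V^{i+k}_{x_{i+k}-\ell}$, which meets $\mathrm{gr}\,L$ trivially. So $1+a\notin K_L$. ∎

**Example 5.3.** Let $d=m=3$. Let $E_0/F$ be unramified of degree $3$, let $\zeta$ generate $\mu$, and let $\varpi_F$ be a uniformizer of $F$. Put $E=E_0(\varpi)$ with $\varpi^3=\zeta\varpi_F$, and $\beta=\varpi^{-2}$.

Then $\beta$ is minimal and generates $E$, which embeds in $\mathrm M_3(D)$ as a maximal subfield. For any cuspidal $\pi$ containing a simple character for $\beta$, we have $g=N=3$ and $R_1=R_2=2$. By Corollary 1.4, $\pi$ has four archetypes, with necklaces
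$$(1,1,1),\qquad(2,1,0),\qquad(1,2,0),\qquad(3,0,0).$$
The last one fails the inequality of Theorem 1.6 for $k=2$, so it is not induced from a simple type. For $p\neq3$ the extension $E/F$ is tame, and $J=\mathcal O_E^\times U_{1/3}$ is also the group carrying Yu's type. This gives a counterexample to the conjecture of [LN1, LN2].

## References

[BG] P. Broussous, M. Grabitz, *Pure elements and intertwining classes of simple strata in local central simple algebras*, Comm. Algebra 28 (2000).

[BSS] P. Broussous, V. Sécherre, S. Stevens, *Smooth representations of* $\mathrm{GL}_m(D)$, *V: endo-classes*, Doc. Math. 17 (2012).

[BK] C. J. Bushnell, P. C. Kutzko, *The admissible dual of* $\mathrm{GL}(N)$ *via compact open subgroups*, Ann. of Math. Studies 129, 1993.

[Fr] A. Fröhlich, *Principal orders and embedding of local fields in algebras*, Proc. London Math. Soc. 54 (1987).

[He] G. Henniart, *Sur l'unicité des types pour* $\mathrm{GL}_2$, appendix to a paper of C. Breuil and A. Mézard, Duke Math. J. 115 (2002).

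[Is] I. M. Isaacs, *Character theory of finite groups*, Academic Press, 1976.

[Ko] T. Kondo, *On Gaussian sums attached to the general linear groups over finite fields*, J. Math. Soc. Japan 15 (1963).

[La] P. Latham, *The unicity of types for depth-zero supercuspidal representations*, Represent. Theory 21 (2017).

[LN1] P. Latham, M. Nevins, *On the unicity of types for tame toral supercuspidal representations*, arXiv:1801.06721.

[LN2] P. Latham, M. Nevins, *Typical representations via fixed point sets in Bruhat–Tits buildings*, Represent. Theory 25 (2021).

[MS] A. Mínguez, V. Sécherre, *Types modulo $\ell$ pour les formes intérieures de* $\mathrm{GL}_n$ *sur un corps local non archimédien*, Proc. London Math. Soc. 109 (2014).

[Pa] V. Paškūnas, *Unicity of types for supercuspidal representations of* $\mathrm{GL}_N$, Proc. London Math. Soc. 91 (2005).

[Sé1] V. Sécherre, *Représentations lisses de* $\mathrm{GL}(m,D)$, *I: caractères simples*, Bull. Soc. Math. France 132 (2004).

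[Sé2] V. Sécherre, *Représentations lisses de* $\mathrm{GL}(m,D)$, *II: $\beta$-extensions*, Compos. Math. 141 (2005).

[Sé3] V. Sécherre, *Représentations lisses de* $\mathrm{GL}(m,D)$, *III: types simples*, Ann. Sci. École Norm. Sup. 38 (2005).

[SS] V. Sécherre, S. Stevens, *Représentations lisses de* $\mathrm{GL}_m(D)$, *IV: représentations supercuspidales*, J. Inst. Math. Jussieu 7 (2008).

[Sk] D. Skodlerack, *Semisimple characters for inner forms I:* $\mathrm{GL}_m(D)$, Algebr. Represent. Theory 25 (2022), arXiv:1703.04904.

[St] S. Stevens, *Semisimple characters for $p$-adic classical groups*, Duke Math. J. 127 (2005).

[Ya] Y. Yamamoto, *On the types for supercuspidal representations of inner forms of* $\mathrm{GL}_N$, arXiv:1909.10748.
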